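\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\diag}{diag}

\title[$\Sp_4(\F_p)$ over totally imaginary fields]{The groups $\Sp_4(\F_p)$, $p\geq5$, are Galois over every totally imaginary number field}
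\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every prime $p\geq5$ and every totally imaginary number field $K$, the group $\Sp_4(\F_p)$ is the Galois group of a regular extension of $K(t)$. In particular it is a Galois group over every imaginary quadratic field. We realize the simple quotient $\Omega_5(p)$ over $\Q(s)$ in the cohomology of elliptic surfaces of geometric genus two, and compute the obstruction to lifting it. The obstruction is the sum of a nonconstant quaternion symbol and a constant class ramified only at places among $2,3,\infty$. The symbol can cancel the constant at $2$ and at $3$, so only real places obstruct the lift.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The inverse Galois problem for $\Sp_4(\F_p)$}
A finite group is \emph{regular} over a field $K$ if it is the Galois group of an extension of $K(t)$ in which $K$ is algebraically closed. When $K$ is a global field, Hilbert's irreducibility theorem then realizes the group over $K$ itself.

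The $p$-torsion of abelian surfaces realizes $\GSp_4(\F_p)$ over $\Q$. Because of the Weil pairing, its Galois group lies in $\Sp_4(\F_p)$ only over fields containing $\Q(\mu_p)$, and these grow with $p$. The simple group $\PSp_4(\F_p)\cong\Omega_5(p)$ is regular over $\Q$ for all $p\geq5$ by a theorem of Zywina \cite{Zyw}. H\"afner \cite{Haf} and Reiter \cite{Rei} had earlier proved this under congruence conditions on $p$. The double cover $\Sp_4(\F_p)$ does not split over its simple quotient, so these results do not realize it. We know of no number field over which the groups $\Sp_4(\F_p)$ have been realized for all large $p$. We prove that any number field without a real place will do.

\begin{theorem}\label{thm:main}
Let $p\geq5$ be a prime. Let $K$ be a totally imaginary number field, or a field of positive characteristic not dividing $6p$. Then $\Sp_4(\F_p)$ is regular over $K$.
\end{theorem}

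\subsection{Orthogonal realizations and their obstruction}
Let $F$ be a field of characteristic not $2$. A continuous homomorphism $\varphi\colon\Gal_F\to\Omega_5(p)$ lifts through
\begin{equation}\label{eq:ext}
1\longrightarrow\{\pm1\}\longrightarrow\Sp_4(\F_p)\longrightarrow\Omega_5(p)\longrightarrow1
\end{equation}
if and only if the pullback $\alpha(\varphi)\in H^2(\Gal_F,\{\pm1\})=\Br(F)[2]$ of this extension is zero. Theorem~\ref{thm:main} rests on a realization for which this class can be computed. Put
\begin{equation}\label{eq:cases}
(N,c)=\begin{cases}
(2,1)&\text{if $2$ is a square modulo $p$ (Case 1)},\\
(3,1)&\text{if $3$ is a square modulo $p$ and $2$ is not (Case 2)},\\
(6,-3/2)&\text{if neither is a square modulo $p$ (Case 3)},
\end{cases}
\end{equation}
and put $f(s)=s^2-c$.

\begin{theorem}\label{thm:family}
Let $p\geq5$. There are an open subscheme $W\subset\PP^1_{\Z[1/6]}$, whose complement is finite \'etale and contains $\infty$ and the zeros of $f$, and a continuous homomorphism
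\[
\varphi\colon\pi_1(W_{\Z[1/6p]})\longrightarrow\Omega_5(p)
\]
with the following properties.
\begin{enumerate}
\item The restriction of $\varphi$ to $\pi_1(W_{\overline\Q})$ is surjective.
\item In $\Br(\Q(s))$ we have
\[
\alpha(\varphi)=(N,f(s))+\beta,
\]
where $\beta\in\Br(\Q)[2]$ is ramified at $\infty$, at exactly one of $2$ and $3$, and nowhere else.
\end{enumerate}
\end{theorem}

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:family} in \S\ref{ss:proof}.

\begin{example}
In $\Q(i)$ and in $\Q(\sqrt{-3})$ neither $2$ nor $3$ splits, so $\beta$ vanishes over these fields. The lift then exists over the rational curve $w^2=f(s)$. In $\Q(\sqrt{-23})$ both primes split and $\beta$ survives. There we use a twist $w^2=f(s)/f(s_0)$ for which $(N,f(s_0))=\beta$.
\end{example}

\begin{remark}
We do not treat $p=3$, and we make no claim about number fields with a real place. Since $N>0$ and $\beta$ is ramified at $\infty$, no specialization of $\varphi$ over such a field lifts.
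\end{remark}

\subsection{Constructing the families}
The homomorphism $\varphi$ comes from a one-parameter family of quadratic twists of an elliptic curve over $\Q(t)$. Here we follow Zywina \cite{Zyw}, who builds on Katz \cite{Kat} and Hall \cite{Hal}. In particular, the computation of spinor norms by the Birch and Swinnerton-Dyer formula is his method. The removal of a Brauer class with few poles by a rational base change is due to Mestre \cite{Mes1,Mes2}; see \cite{Klu,Kon} for later applications.

What is needed in addition is a family whose obstruction has poles, with residues that stay nontrivial at every prime of bad reduction. We start from a Legendre curve with five singular fibers and bad reduction only at $2$ and $3$. According to the case in \eqref{eq:cases}, we choose which three of the five fibers remain multiplicative after twisting. At $p$ the residues are trivial, so the invariant there cannot be adjusted. It vanishes by a theorem of Wintenberger, because the Hodge numbers of our representation are $(2,1,2)$.

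\subsection{Overview}
In \S\ref{sec:lift} we prove two local lemmas on the obstruction and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:family}. In \S\ref{sec:family} we construct $\varphi$ and determine its image. In \S\ref{sec:obstruction} we compute $\alpha(\varphi)$. In \S\ref{sec:tower} we give a corollary for $\Sp_4(\Z_p)$. No machine computation is used.

\subsection{Notation}
Throughout, $p\geq5$ is prime, $\Gal_F$ is the absolute Galois group of $F$, and $(a,b)$ is the class of a quaternion algebra. For a nondegenerate quadratic space $V$ of dimension $5$ over $\F_p$, we write $\sn\colon\SO(V)\to\F_p^\times/\F_p^{\times2}=\{\pm1\}$ for the spinor norm and $\Omega(V)$ for its kernel. We identify \eqref{eq:ext} with the covering $\Spin(V)\to\Omega(V)$, where $\Spin(V)$ lies in the even Clifford algebra. The group $\Spin(V)$ is perfect and $\Omega(V)$ is simple. For an elliptic curve $E$ over the function field of $\PP^1$, we write $j_*E[p]$ for the direct image on $\PP^1$ of its $p$-torsion sheaf on the locus of good reduction.

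\section{From $\Omega_5(p)$ to $\Sp_4(\F_p)$}\label{sec:lift}

\subsection{Residues}
Let $g\in\Omega(V)$ be an involution, and let $e_1,\dots,e_r$ be an orthogonal basis of its $(-1)$-eigenspace, so that $r\in\{2,4\}$. The lifts of $g$ to $\Spin(V)$ are scalar multiples of $e_1\cdots e_r$. On $\Spin(V)$, inversion is the reversal of the Clifford algebra. Hence these lifts have order $4$ if $r=2$ and order $2$ if $r=4$.

The first part of the next lemma is the familiar observation that odd ramification contributes no residue.

\begin{lemma}\label{lem:residue}
Let $F=k((z))$ with $k$ of characteristic $0$. Let $\varphi\colon\Gal_F\to\Omega(V)$ be continuous, and let $g$ be the image of a generator of the inertia group $I\cong\widehat\Z$.
\begin{enumerate}
\item If $g$ has odd order, then the residue of $\alpha(\varphi)$ in $H^1(k,\{\pm1\})$ is trivial.
\item If $-g$ is a reflection and $V^-$ is the $(-1)$-eigenspace of $g$, then the residue is the character $\det(\varphi|V^-)$.
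\end{enumerate}
\end{lemma}

\begin{proof}
The restriction $\varphi|_I$ has exactly two lifts to $\Spin(V)$. The group $\Gal_F$ acts on them: $\gamma$ sends a lift $\psi$ to
\[
\tau\longmapsto\tilde\gamma\,\psi(\gamma^{-1}\tau\gamma)\,\tilde\gamma^{-1},
\]
where $\tilde\gamma$ is either lift of $\varphi(\gamma)$. The residue map is the Hochschild--Serre map to $H^1(k,\operatorname{Hom}(I,\{\pm1\}))$, and it sends $\alpha(\varphi)$ to the character of this action.

In case (1) exactly one lift has image of odd order, so the action is trivial. In case (2), $\varphi(\Gal_F)$ centralizes $g$ and preserves $V^-$. Each lift has image of order $2$, so $\psi(\gamma^{-1}\tau\gamma)=\psi(\tau)$. Conjugation by $\tilde\gamma$ multiplies $e_1e_2e_3e_4$ by $\det(\varphi(\gamma)|V^-)$.
\end{proof}

\subsection{The invariant at $p$}
We use the following theorem from \cite[\S1]{Win}; see also \cite[\S6]{Con}.

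\begin{theorem}[Wintenberger]\label{thm:win}
Let $F/\Q_p$ be a finite extension with inertia group $I_F$, and let $H'\to H$ be a central isogeny of connected reductive groups over $\Q_p$. If $\rho\colon\Gal_F\to H(\Q_p)$ is crystalline and its Hodge--Tate cocharacter lifts to $H'$, then $\rho|_{I_F}$ has a crystalline lift to $H'(\overline\Q_p)$.
\end{theorem}

Let $T$ be a unimodular quadratic $\Z_p$-lattice of rank $5$, put $V=T/pT$, and let $\Omega(T)\subset\SO(T)$ be the inverse image of $\Omega(V)$. The isogeny $\Spin\to\SO$ is finite \'etale over $\Z_p$, so Hensel's lemma gives
\begin{equation}\label{eq:pullback}
\Spin(T)=\Omega(T)\times_{\Omega(V)}\Spin(V).
\end{equation}

\begin{lemma}\label{lem:cris}
Let $F/\Q_p$ be finite, and let $\rho\colon\Gal_F\to\Omega(T)$ be crystalline with Hodge--Tate weights $-1,-1,0,1,1$. Then its reduction $\bar\rho$ satisfies $\alpha(\bar\rho)=0$.
\end{lemma}

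\begin{proof}
A cocharacter $z\mapsto\diag(z^a,z^b,1,z^{-b},z^{-a})$ of $\SO_5$ lifts to $\Spin_5$ exactly when $a+b$ is even. Here $a=b=1$, so Theorem~\ref{thm:win} gives a crystalline lift $\psi$ of $\rho|_{I_F}$. By \eqref{eq:pullback} it takes values in $\Spin(T)$.

Two crystalline lifts differ by a quadratic character of $I_F$. This character occurs in the space of linear maps between the two spin representations, so it is crystalline, and therefore trivial. Thus $\psi$ is unique.

Let $\gamma$ be a Frobenius element, and let $\tilde\gamma\in\Spin(T)$ lift $\rho(\gamma)$. Uniqueness gives $\psi(\gamma\tau\gamma^{-1})=\tilde\gamma\psi(\tau)\tilde\gamma^{-1}$ for $\tau\in I_F$. Hence $\gamma\mapsto\tilde\gamma$ extends $\psi$ to $\Gal_F=I_F\rtimes\widehat\Z$. Its reduction modulo $p$ lifts $\bar\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}
Assume Theorem~\ref{thm:family}, and first let $K$ be a totally imaginary number field.

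We claim that for every prime $q$ there is an $s_q\in\Q_q$ with $f(s_q)\neq0$ and $(N,f(s_q))=\beta$ in $\Br(\Q_q)$. If $q\geq5$, then $\beta$ vanishes over $\Q_q$, and we take $s_q$ so large that $f(s_q)$ is a square. Let $q\in\{2,3\}$. Modulo squares, the nonzero values of $f$ are all the nonzero norms from $\Q_q[s]/(f)$. By local class field theory, the symbol $(N,\cdot)$ vanishes on all these norms only if $N$ or $Nc$ is a square in $\Q_q$. But $N\in\{2,3,6\}$ and $Nc\in\{2,3,-9\}$, and none of these numbers is a square in $\Q_2$ or in $\Q_3$. So $(N,f(s))$ takes both values in $\Br(\Q_q)[2]$, which proves the claim.

Since $K$ has no real place, at every place $v$ of $K$ we can therefore write $\beta=(N,f(s_v))$ with $s_v\in K_v$. In particular $K(\sqrt N)$ splits $\beta$ everywhere locally, hence globally. Thus $\beta=(N,b)$ in $\Br(K)$ for some $b\in K^\times$. Now $(N,bf(s_v))=0$ for every $v$, so the smooth quadric surface with affine equation
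\[
y^2-Nz^2=b(s^2-c)
\]
has points over all completions of $K$. By the Hasse--Minkowski theorem it has a $K$-point, and then its $K$-points are Zariski dense. We obtain $s_0\in K$ with $f(s_0)\neq0$ and $(N,f(s_0))=\beta$. Consequently
\[
\alpha(\varphi)=\bigl(N,f(s)/f(s_0)\bigr)\qquad\text{in }\Br(K(s)).
\]

The conic $w^2=f(s)/f(s_0)$ has the point $(s_0,1)$, so its function field is a rational field $K(t)$. The obstruction vanishes over this field, and $\varphi$ lifts to
\[
\tilde\varphi\colon\Gal_{K(t)}\longrightarrow\Sp_4(\F_p).
\]
The extension $\overline K(t)/\overline K(s)$ is quadratic and $\Omega_5(p)$ is perfect, so $\varphi(\Gal_{\overline K(t)})=\Omega_5(p)$. Hence $\tilde\varphi(\Gal_{\overline K(t)})$ has index at most $2$ in the perfect group $\Sp_4(\F_p)$, and so equals it. The kernel of $\tilde\varphi$ cuts out the required regular extension.

In positive characteristic it suffices to treat $K=\F_q$ with $q\nmid6p$ prime. The class $\alpha(\varphi)-(N,f)$ is defined in $\Br(W_{\Z_q})$, and it vanishes at the generic point because $\beta$ is unramified at $q$. As $W_{\Z_q}$ is regular, the class is zero. So $\alpha(\varphi)=(N,f)$ over $\F_q(s)$. The cover defined by $\varphi$ is tame along the boundary of $W_{\Z_q}$, whose generic points have characteristic $0$. Its geometric monodromy group is therefore the same in characteristic $q$ as in characteristic $0$ \cite[Exp.~XIII, \S2]{SGA1}. We conclude as before with the conic $w^2=f(s)$. \qed

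\medskip
It remains to prove Theorem~\ref{thm:family}.

\section{The orthogonal realizations}\label{sec:family}

\subsection{The elliptic surfaces}\label{ss:surfaces}
Consider the binary cubics
\[
A=t^2(3u-2t),\qquad B=(u-t)^2(u+2t),\qquad A+B=u^3.
\]
The zeros of $AB(A+B)$ form the set $\Sigma=\{0,1,\tfrac32,-\tfrac12,\infty\}$, with multiplicities
\[
m_0=m_1=2,\qquad m_{3/2}=m_{-1/2}=1,\qquad m_\infty=3.
\]
They define disjoint sections of $\PP^1_{\Z[1/6]}$. Let $U=\PP^1_{\Z[1/6]}\smallsetminus\Sigma$, with coordinate $x$. Put $l_\sigma=t-\sigma u$ for finite $\sigma$, and $l_\infty=u$. Fix a subset $M\subset\Sigma$ with three elements, and define
\begin{equation}\label{eq:E}
E_x\colon\ Y^2=X(X-DA)(X+DB),\qquad D=(t-xu)\prod_{\sigma\in\Sigma\smallsetminus M}l_\sigma .
\end{equation}
The discriminant $16D^6(AB(A+B))^2$ has degree $36$. The singular fibers are
\[
\mathrm I_{2m_\sigma}\ \text{ at }\sigma\in M,\qquad
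\mathrm I^*_{2m_\sigma}\ \text{ at }\sigma\in\Sigma\smallsetminus M,\qquad
\mathrm I_0^*\ \text{ at }x.
\]
The minimal elliptic surface $\mathcal X_x$ is thus simply connected, with $\chi(\mathcal O)=3$, $p_g=2$ and $b_2=34$.

These surfaces are the fibers of a smooth projective morphism $\mathcal X\to U$. Indeed, \eqref{eq:E} is a double cover of a ruled surface over $U$, branched along the section at infinity and the three sections $X=0$, $DA$, $-DB$. The latter meet only above the six disjoint sections $\Sigma\cup\{x\}$, with orders of contact that are constant on $U$. The canonical resolution of a double cover \cite[III.7]{BHPV} therefore consists of the same blow-ups along sections in every fiber, and can be carried out over $U$.

The zero section and the fiber components span a lattice of rank
\[
2+\sum_{\sigma\in M}(2m_\sigma-1)+\sum_{\sigma\in\Sigma\smallsetminus M}(2m_\sigma+4)+4=29,
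\]
whose discriminant $\pm4^3\prod_{\sigma\in M}2m_\sigma$ is prime to $p$. Its orthogonal complement $T$ in $H^2(\mathcal X_{\bar x},\Z_p(1))$ is unimodular of rank $5$, with Hodge numbers $(2,1,2)$. By the Leray spectral sequence,
\[
V:=T/pT\cong H^1(\PP^1_{\bar x},j_*E_x[p]);
\]
compare \cite[\S2.5]{Zyw}. We obtain representations
\[
\rho\colon\pi_1(U_{\Z[1/6p]})\to\mathrm O(T),\qquad
\rho^+=\det(\rho)\,\rho\colon\pi_1(U_{\Z[1/6p]})\to\SO(T),
\]
with reductions $\bar\rho$ and $\bar\rho^+$ modulo $p$. Multiplying $D$ by a nonzero function of $x$ twists $\rho$ by a quadratic character. Since the rank is odd, this does not change $\rho^+$.

\subsection{The geometric monodromy}

\begin{lemma}\label{lem:local}
The restriction of $\bar\rho^+$ to $\pi_1(U_{\overline\Q})$ is irreducible. Its local monodromy at $\sigma\in M$ is the negative of a reflection. At $\sigma\in\Sigma\smallsetminus M$ it is unipotent, with Jordan blocks of sizes $3,1,1$.
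\end{lemma}

\begin{proof}
We work over $\mathbb C$, and change the coordinate on $\PP^1$ so that $\infty\notin\Sigma$. By the last sentence of \S\ref{ss:surfaces}, we may assume that $E_x$ is the twist by $t-x$ of a fixed curve $E$. The local monodromy of $E[p]$ is a nontrivial unipotent matrix at the points of $M$, and the negative of such a matrix at the other two points of $\Sigma$.

The local system $E[p]$ is irreducible. Otherwise the $j$-map of $E$ would factor through $X_0(p)$, which has a cusp of width $p$, whereas its poles have orders $2m_\sigma\in\{2,4,6\}$. As its monodromy group contains a transvection, it is absolutely irreducible.

The local system $x\mapsto H^1(\PP^1,j_*E_x[p])$ is the middle convolution $\mathrm{MC}_{-1}(E[p])$. We use two properties of this operation, due to Katz \cite{Kat} and valid over any coefficient field of characteristic not $2$ (see \cite[\S\S3--4]{DR}, \cite[\S2]{Det} and \cite{Hal}). First, it takes an absolutely irreducible local system of rank at least $2$ to an irreducible one. Second, write $J(\lambda,n)$ for a Jordan block of size $n$ and eigenvalue $\lambda$. At a finite singular point, $\mathrm{MC}_{-1}$ replaces $J(1,n)$ by $J(-1,n-1)$ and $J(-1,n)$ by $J(1,n+1)$, and the remaining blocks are $J(1,1)$.

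So $\bar\rho$ is irreducible, its monodromy at the points of $M$ is a reflection, and at the other two points it has the stated Jordan form. Multiplying by the determinant gives the lemma.
\end{proof}

\begin{proposition}\label{prop:big}
The group $\Gamma=\bar\rho^+(\pi_1(U_{\overline\Q}))$ contains $\Omega(V)$.
\end{proposition}

\begin{proof}
The subgroup $\Gamma\cap\Omega(V)$ has index at most $2$ in $\Gamma$. Since $\dim V$ is odd, it is irreducible by Clifford's theorem. By Lemma~\ref{lem:local} it contains an element of order $p$ with Jordan blocks $3,1,1$.

By \cite[Tables 8.22 and 8.23]{BHR}, a proper irreducible subgroup of $\Omega_5(p)$ lies in one of the following:
\begin{itemize}
\item a monomial group $2^4.A_5$ or $2^4.S_5$;
\item $A_6$, $S_6$ or (for $p=7$) $A_7$, where the alternating group acts on the five-dimensional constituent of a permutation module of degree $6$ or $7$;
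\item $\mathrm{PSL}_2(\F_p)$, acting on binary quartics.
\end{itemize}
In each of these groups, every element of order $p$ acts with a single Jordan block. Hence $\Gamma\cap\Omega(V)=\Omega(V)$.
\end{proof}

\subsection{The spinor norm}
For $\sigma\in M$, let $a_\sigma(x)$ be the value at $\sigma$ of
\[
DB,\qquad -DA,\qquad\text{or}\qquad DA,
\]
according as $\sigma$ is a zero of $A$, of $B$, or of $A+B$. We evaluate forms at $(\sigma,1)$, or at $(1,0)$ if $\sigma=\infty$. Then $a_\sigma$ is a unit on $U$. The tangents at the node of \eqref{eq:E} show that the fiber at $\sigma$ is split exactly when $a_\sigma(x)$ is a square. Writing $M=\{\sigma,\sigma',\sigma''\}$, put
\[
h_\sigma=-a_{\sigma'}a_{\sigma''}.
\]
The square class of $h_\sigma$ does not change when $D$ is rescaled.

We recall \cite[Proposition~2.9]{Zyw} in the case we need. Let $k$ be a finite field of characteristic prime to $6p$, with quadratic character $\eta$. Let $E/k(t)$ be a nonisotrivial elliptic curve whose singular fibers lie over rational points, have types $\mathrm I_n$ or $\mathrm I_n^*$, and satisfy $p\nmid n$ whenever $n>0$. Let $\Phi$ be Frobenius on the space $H^1(\PP^1_{\bar k},j_*E[p])$, of dimension $d$. If there are $\mu$ split multiplicative fibers and $\nu$ additive fibers, then
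\begin{equation}\label{eq:det}
\det\Phi=(-1)^{d+\mu}\,\eta(-1)^{\nu}.
\end{equation}
If moreover $\det(1-\Phi)\neq0$, then
\begin{equation}\label{eq:bsd}
\sn(-\Phi)=2^d\,|k|^{\chi(\mathcal O)-1}\prod_vc_v\pmod{\F_p^{\times2}},
\end{equation}
where the $c_v$ are the Tamagawa numbers. These formulas come from the root number and from the Birch and Swinnerton-Dyer formula in analytic rank zero, which is a theorem over $k(t)$.

\begin{lemma}\label{lem:spinor}
The character $\sn\circ\bar\rho^+$ is the quadratic character defined by the square root of $\prod h_\sigma$, where the product runs over those $\sigma\in M$ for which $m_\sigma$ is not a square modulo $p$.
\end{lemma}

\begin{proof}
Let $k$ be as above, let $x\in U(k)$, and let $\Phi$ and $\Phi^+$ be the images of Frobenius under $\bar\rho$ and $\bar\rho^+$. By \eqref{eq:det},
\[
\det\Phi=\eta\Bigl(-\prod_{\sigma\in M}a_\sigma(x)\Bigr).
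\]
Choose $e\in k^\times$ with $\eta(e)=-\det\Phi$, and let $E'$ be the twist of $E_x$ by $e$. Its Frobenius is $-\Phi^+$. Since $\eta(ea_\sigma(x))=-\eta(h_\sigma(x))$, the fiber of $E'$ at $\sigma\in M$ is split exactly when $\eta(h_\sigma(x))=-1$. Its Tamagawa number is $2m_\sigma$ in that case, and $2$ otherwise. At each of the three additive fibers the rational group $E'[2]$ injects into a component group of order $4$, so $c_v=4$. If $\det(1+\Phi^+)\neq0$, then \eqref{eq:bsd} gives, modulo squares,
\[
\sn(\Phi^+)=2^5\,|k|^2\,4^3\,2^3\prod_{\eta(h_\sigma(x))=-1}m_\sigma=\prod_{\eta(h_\sigma(x))=-1}m_\sigma .
\]

By Chebotarev's theorem, the two characters in the statement agree on every $\gamma$ for which $-1$ is not an eigenvalue of $\bar\rho^+(\gamma)$. Both cosets of $\Omega(V)$ in $\SO(V)$ contain an element without this eigenvalue: take $1$, and $\diag(z,1,1,1,z^{-1})$ with $z\neq-1$ a nonsquare. By Proposition~\ref{prop:big}, the commutator subgroup of the fundamental group maps onto $\Omega(V)$. Both characters are trivial on this subgroup, so they agree everywhere.
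\end{proof}

\subsection{The choice of $M$}\label{ss:choice}
Table~\ref{tab} gives our choice of $M$ in each case of \eqref{eq:cases}. To compute its entries, note that $B=1$ at $0$ and at $\frac32$, that $A=1$ at $-\frac12$, and that $A=-2$ at $\infty$. The last column, used in \S\ref{sec:obstruction}, is $r_\sigma=h_\sigma(\sigma)$. For $\sigma=\infty$ this means the leading coefficient of the quadratic polynomial $h_\infty$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}clcccc@{}}
\toprule
Case & $D$ & $\sigma\in M$ & $m_\sigma$ & $a_\sigma$ & $r_\sigma$\\
\midrule
1 & $(t-xu)(t-u)u$ & $0$ & $2$ & $x$ & $1$\\
 & & $3/2$ & $1$ & $3-2x$ & $2$\\
 & & $-1/2$ & $1$ & $-3(2x+1)$ & $2$\\
\midrule
2 & $(t-xu)\,t\,(t-u)$ & $\infty$ & $3$ & $-2$ & $1$\\
 & & $3/2$ & $1$ & $6(3-2x)$ & $3$\\
 & & $-1/2$ & $1$ & $6(2x+1)$ & $3$\\
\midrule
3 & $(t-xu)(t-u)(t+u/2)$ & $0$ & $2$ & $2x$ & $3$\\
 & & $\infty$ & $3$ & $-2$ & $2$\\
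 & & $3/2$ & $1$ & $2(3-2x)$ & $6$\\
\bottomrule
\end{tabular}
\caption{The three families. The last two columns are given modulo squares.}\label{tab}
\end{table}

In Cases 1 and 2, every $m_\sigma$ with $\sigma\in M$ is a square modulo $p$, so $\sn\circ\bar\rho^+$ is trivial by Lemma~\ref{lem:spinor}. In Case 3 it is the character attached to $h_0h_\infty$, which has the square class of $a_0a_\infty$, that is, of $-x$. Accordingly we put
\begin{equation}\label{eq:base}
x=s+\tfrac12\quad\text{in Cases 1 and 2},\qquad x=-s^2\quad\text{in Case 3}.
\end{equation}
Let $W$ be the inverse image of $U$ in the $s$-line, and let $\varphi$ be the pullback of $\bar\rho^+$. The complement of $W$ is finite \'etale over $\Z[1/6]$. The zeros of $f$ lie above $\frac32$ and $-\frac12$ in Cases 1 and 2, and above $\frac32$ in Case 3.

By construction $\varphi$ takes values in $\Omega(V)$. The map \eqref{eq:base} has degree at most $2$ and $\Omega(V)$ is perfect, so Proposition~\ref{prop:big} proves Theorem~\ref{thm:family}(1).

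\section{The obstruction}\label{sec:obstruction}

\subsection{Ramification}

\begin{lemma}\label{lem:r}
Let $\sigma\in M$, and let $V^-$ be the $(-1)$-eigenspace of the local monodromy of $\bar\rho^+$ at $x=\sigma$. The determinant of $\bar\rho^+$ on $V^-$, as a character of the decomposition group at $\sigma$ in $\Gal_{\Q(x)}$, is the quadratic character attached to $r_\sigma\in\Q^\times$.
\end{lemma}

\begin{proof}
If $\sigma=\infty$, first divide $D$ by $x$. Setting $x=\sigma$ in \eqref{eq:E} then gives an elliptic curve $E_\sigma$ over $\Q(t)$. It has multiplicative fibers at $\sigma'$ and $\sigma''$, and fibers of type $\mathrm I_n^*$ at the other three points of $\Sigma$. By the Euler characteristic formula,
\[
V_\sigma=H^1(\PP^1_{\overline\Q},j_*E_\sigma[p])
\]
has dimension $2+6-4=4$. At almost all primes, \eqref{eq:det} shows that Frobenius has determinant $\eta(-a_{\sigma'}a_{\sigma''})=\eta(r_\sigma)$ on $V_\sigma$. So $\det V_\sigma$ is the character attached to $r_\sigma$.

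We now identify $V_\sigma$ with $V^-$. Let $S$ be the henselization of the $x$-line over $\Q$ at $\sigma$. The sheaves $j_*E_x[p]$ on the two fibers of $\PP^1_S\to S$ are the restrictions of a single constructible sheaf $\mathcal G$. This is clear away from the point $P$ given by $t=x=\sigma$. Near $P$, in an affine coordinate, $E_x$ is the twist by $t-x$ of a fixed curve $E$, up to a twist by a unit. There we take $\mathcal G$ to be $j_*E[p]$ tensored with the corresponding quadratic Kummer sheaf, extended by zero across $t=x$.

Away from $P$, the sheaf $\mathcal G$ is tamely ramified along disjoint sections and lisse on each of them, so it is locally acyclic over $S$. The vanishing cycle sequence therefore gives an equivariant exact sequence
\[
(R^0\Phi\,\mathcal G)_P\longrightarrow V_\sigma\longrightarrow V,
\]
where the decomposition group acts on $V$ by $\bar\rho$. The first term is a quotient of the space of sections of $\mathcal G$ on the Milnor fiber at $P$. This fiber is a disc containing the point $t=x$, around which the monodromy is $-1$. Since $\mathcal G$ has no sections with finite support there, the first term is zero.

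Thus $V_\sigma$ is a four-dimensional subspace of $V$ fixed by inertia under $\bar\rho$. By Lemma~\ref{lem:local}, a generator of inertia acts under $\bar\rho$ as a reflection up to sign. It must then be the reflection in $V_\sigma$, and so $V_\sigma=V^-$. Finally, $\bar\rho$ and $\bar\rho^+$ differ by a sign, so they have the same determinant on a space of dimension $4$.
\end{proof}

\begin{proposition}\label{prop:symbol}
There is a class $\beta\in\Br(\Q)[2]$ such that $\alpha(\varphi)=(N,f(s))+\beta$.
\end{proposition}

\begin{proof}
We compare residues at the closed points of $\PP^1_\Q$. The symbol $(N,f)$ has residue $N$ at the zeros of $f$ and trivial residue elsewhere.

By Lemmas~\ref{lem:residue}(1) and~\ref{lem:local}, the class $\alpha(\varphi)$ has trivial residue at all points not above $M$. The same holds at $s=0$ and $s=\infty$ in Case 3, where the map \eqref{eq:base} is ramified and the local monodromy of $\varphi$ is trivial. At each remaining point above some $\sigma\in M$, the map \eqref{eq:base} is unramified, and the residue is $r_\sigma$ by Lemmas~\ref{lem:residue}(2) and~\ref{lem:r}. By Table~\ref{tab}, this is $N$ at the zeros of $f$ and $1$ otherwise.

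Hence $\alpha(\varphi)-(N,f)$ is unramified on $\PP^1_\Q$. It is constant by Faddeev's exact sequence \cite[\S6.4]{GS}.
\end{proof}

\subsection{The constant class}

\begin{proposition}\label{prop:beta}
The class $\beta$ is unramified at every prime $q\geq5$, including $q=p$, and is ramified at $\infty$.
\end{proposition}

\begin{proof}
Let $q\geq5$. Choose an unramified extension $F/\Q_q$ of odd degree, large enough that there is a point $s_0\in W(\mathcal O_F)$. Write $\varphi_{s_0}\colon\Gal_F\to\Omega(V)$ for the specialization of $\varphi$. Both $N$ and $f(s_0)$ are units, so $(N,f(s_0))=0$, and the image of $\beta$ in $\Br(F)$ is $\alpha(\varphi_{s_0})$. As $[F:\Q_q]$ is odd, it suffices to prove that this class is zero.

If $q\neq p$, then $\varphi_{s_0}$ is unramified. It factors through $\widehat\Z$ and therefore lifts.

If $q=p$, then the surface attached to $s_0$ has a smooth projective model over $\mathcal O_F$, by \S\ref{ss:surfaces}. The crystalline comparison theorem shows that the specialization of $\rho$ is crystalline, with Hodge--Tate weights $-1,-1,0,1,1$. Its determinant is crystalline of finite order, so it is unramified. Hence the specialization of $\rho^+$ is crystalline with the same weights, and Lemma~\ref{lem:cris} applies.

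Now let $s_0\in W(\mathbb R)$. Complex conjugation interchanges the two-dimensional spaces $H^{2,0}$ and $H^{0,2}$ of the surface. Its eigenvalues on $T$ are therefore $1,1,-1,-1,\pm1$. Its image under $\varphi_{s_0}$ is thus an involution with a two-dimensional $(-1)$-eigenspace. The lifts of such an involution have order $4$, so $\alpha(\varphi_{s_0})\neq0$. Since $N>0$, it follows that $\beta$ is ramified at $\infty$.
\end{proof}

By reciprocity, $\beta$ is ramified at exactly one of $2$ and $3$. This proves Theorem~\ref{thm:family}(2), and completes the proof of Theorem~\ref{thm:main}. \qed

\section{A tower of congruence extensions}\label{sec:tower}

The homomorphism $\varphi$ is the reduction of a $p$-adic representation, and the same obstruction governs both lifting problems.

\begin{corollary}
Let $p\geq5$ and let $K$ be a totally imaginary number field. There is a continuous surjection $\Gal_K\to\Sp_4(\Z_p)$ unramified outside a finite set of places. Moreover, $\Sp_4(\Z/p^n\Z)$ is regular over $K$ for every $n\geq1$.
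\end{corollary}

\begin{proof}
By \eqref{eq:pullback}, the representation $\rho^+$ and the lift $\tilde\varphi$ of \S\ref{ss:proof} together define a homomorphism
\[
\tilde\rho\colon\Gal_{K(t)}\longrightarrow\Spin(T)\cong\Sp_4(\Z_p).
\]
For $p\geq5$, no proper closed subgroup of $\Sp_4(\Z_p)$ maps onto $\Sp_4(\F_p)$ \cite{Vas}. So $\tilde\rho$ is already surjective on $\Gal_{\overline K(t)}$, which gives the second assertion.

The homomorphism $\tilde\rho$ is unramified outside finitely many points of the $t$-line. By Hilbert's irreducibility theorem there is a $t_0\in K$, outside this set, at which the specialization of $\tilde\varphi$ is surjective. The specialization of $\tilde\rho$ at $t_0$ is then surjective as well. It is unramified at each place not above $p$ where the corresponding surface has good reduction and the specialization of $\tilde\varphi$ is unramified. This excludes only finitely many places.
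\end{proof}

\end{document}
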